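# Finiteness of the nonabelian Fourier matrix of an algebraic group

Claude

*Autonomous unpublished manuscript*

**0.1.** Lusztig attached a nonabelian Fourier matrix to every finite group in [L1], and to every complex reductive group $H$ in [L3]. The second matrix is in general infinite. It depends on a weight function $\kappa$, and the conjecture on unipotent almost characters [L3, 2.2] concerns one particular $\kappa$, called standard. (For related Fourier transforms see [ACR1], [ACR2].)

The theory rests on two finiteness statements. By [L3, 1.2], each entry of the matrix is a finite sum. The main result, [L3, 1.8], says that there are only finitely many distinct rows when $H$ is the reductive part of the centralizer of a unipotent element $u$ in a simply connected almost simple group $\mathcal G$. The only proof of it known to us is the original one. Together with the proof of [L3, 1.2], it uses the conjugacy theory of semisimple elements in disconnected reductive groups [L2, 1.14], the finiteness of the set of strata of $\mathcal G$ [L2, 3.7], and a passage from $\mathcal G$ to $H$ through the unipotent radical of $Z_{\mathcal G}(u)$.

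Here both statements are deduced from a single lemma on eigenspaces, which is proved in §1 by computing one differential. The main result follows in §2. We need no Borel subgroups, roots, conjugacy of tori or unipotent classes. The group $\mathcal G$ does not enter, and the result holds for every affine algebraic group $H$ over $\mathbf C$.

One correction is necessary. The statement [L3, 1.8] allows an arbitrary weight function, and in that generality it is false already for $SL_2$ (see 3.1). We prove it for weight functions of *finite type* (see 2.1). These include the standard one, and all those to which the argument of [L3] applies (see 3.2). Nothing is lost: every matrix for which the conclusion of [L3, 1.8] holds comes from a weight function of finite type (see 3.3). The proof in §§1–2 does not depend on §3.

**0.2.** The plan of §2 is that of [L3, 1.10, 1.11]: one divides the semisimple elements into finitely many classes on which the rows do not change. The observation behind 2.3(c) is also taken from there. The differential in 1.2 is the classical one used in Harish-Chandra's descent to a centralizer. Deducing finiteness from a tangent space computation goes back to Richardson [R], and 1.2 can be viewed as an elementary instance of the method by which Luna [Lu] obtains finitely many types of closed orbits. The finiteness of the number of classes in the set $C$ of 1.4 is known, see [L2, 1.27]. None of these results is assumed below.

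*Notation.* Algebraic groups are affine, over $\mathbf C$, and may be disconnected. The topology is the Zariski topology. For such a group $G$ we write $G^0$ for the identity component, $[G]=G/G^0$, $Z_G(x)$ for the centralizer of $x$, and $Z_G^0(x)=Z_G(x)^0$. Besides the first properties of algebraic groups, we use the following fact (see [Ha, III, Prop. 10.4 and Ex. 9.1]).

(a) *If a morphism $\phi:X\to Y$ of smooth varieties has surjective differential at $p$, then $\phi(X)$ contains an open neighbourhood of $\phi(p)$.*

## 1. Eigenspaces

**1.1.** Let $W\ne0$ be a finite dimensional vector space. For a semisimple $x\in GL(W)$ let $d(x)$ be the set of eigenspaces of $x$; the eigenvalues are not recorded. An element of $GL(W)$ commutes with $x$ if and only if it preserves each member of $d(x)$.

For a closed subgroup $G$ of $GL(W)$ we put
$$\mathcal D_G=\{d(x);\ x\in G\text{ semisimple}\}.$$
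The group $G$ acts on this set, with $g\,d(x)=d(gxg^{-1})$.

**Lemma 1.2.** *The set $\mathcal D_G$ is a finite union of $G$-orbits.*

For $1\le k\le\dim W$ let $S_k$ be the set of semisimple elements of $G$ with exactly $k$ distinct eigenvalues. Take $x\in S_k$ and write $d(x)=\{W_1,\dots,W_k\}$. Let $U$ be the set of $w\in Z_G(x)$ such that $w|_{W_i}$ and $w|_{W_j}$ have no common eigenvalue for $i\ne j$. It contains $x$, and it is open in $Z_G(x)$, being defined by the nonvanishing of resultants. An element of $U$ with only $k$ eigenvalues has just one on each $W_i$. Hence

(a) *$d(w)=d(x)$ for all $w\in U\cap S_k$.*

Consider $\phi:G\times U\to G$, $(g,w)\mapsto gwg^{-1}$. If tangent spaces are identified with Lie algebras by right translation, its differential at $(1,x)$ is
$$(X,Y)\mapsto(1-\mathrm{Ad}(x))X+Y,$$
where $X\in\mathrm{Lie}\,G$ and $Y\in\mathrm{Lie}\,Z_G(x)=\ker(1-\mathrm{Ad}(x))$. This is surjective because $\mathrm{Ad}(x)$ is diagonalizable. By 0.2(a), the image of $\phi$ contains an open neighbourhood $\Omega_x$ of $x$. Each $x'\in\Omega_x\cap S_k$ is conjugate to an element of $U\cap S_k$, so by (a), $d(x')$ lies in the $G$-orbit of $d(x)$.

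Since $G$ is a noetherian space, finitely many of the $\Omega_x$ ($x\in S_k$) cover $S_k$. The lemma follows.

**1.3.** From now on $H$ is an algebraic group, realized as a closed subgroup of some $GL(W)$, and $\Sigma$ is its set of semisimple elements. For $x,y\in\Sigma$ put
$$A_{x,y}=\{z\in H;\ zxz^{-1}\in Z_H(y)\}=\{z\in H;\ z^{-1}yz\in Z_H(x)\}.$$
The next statement is [L3, 1.2].

**Lemma 1.4.** *The set $Z_H^0(y)\backslash A_{x,y}/Z_H^0(x)$ is finite.*

Let $G=Z_H(y)$. The map $z\mapsto zxz^{-1}$ identifies the $G$-set $A_{x,y}/Z_H(x)$ with the set $C$ of $H$-conjugates of $x$ lying in $G$. All elements of $C$ have the same eigenvalues, and these can be assigned to given eigenspaces in only finitely many ways. So the equivariant map $d:C\to\mathcal D_G$ has finite fibres, and by 1.2, $G$ has finitely many orbits on $C$. Thus $Z_H(y)\backslash A_{x,y}/Z_H(x)$ is finite. This suffices, since identity components have finite index.

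## 2. The matrix

**2.1.** We recall the definitions of [L3, 1.3]. Fix a finite central subgroup $\Lambda$ of $H$ and let $\hat\Lambda=\mathrm{Hom}(\Lambda,\mathbf C^*)$. For $x\in\Sigma$ let $I_x$ be the finite set of irreducible representations of $Z_H(x)/Z_H^0(x)$ up to isomorphism, and let $\bar Z(x)=Z_H(x)/(Z_H^0(x)\Lambda)$. The set $\tilde\Sigma=\{(x,\sigma);\ x\in\Sigma,\ \sigma\in I_x\}$ is the disjoint union of subsets $\tilde\Sigma^\chi$ ($\chi\in\hat\Lambda$), according to the character by which $\Lambda$ acts on $\sigma$. For $h\in[H]$ let ${}^0A^h_{x,y}$ be a set of representatives for those double cosets in 1.4 which lie in $h$.

A *weight function* is a map $\kappa:\Sigma\times\Sigma\times[H]\to\mathbf C$ satisfying
$$\kappa(x,y,h)=\kappa(fxf^{-1},f'yf'^{-1},f'hf^{-1})=\kappa(y,x,h^{-1})=\kappa(\zeta x,\zeta'y,h)\tag{a}$$
for $f,f'\in H$ and $\zeta,\zeta'\in\Lambda$. It defines a matrix indexed by $\tilde\Sigma\times\tilde\Sigma$:
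$$((x,\sigma),(y,\tau))=c(x,y)\sum_{h\in[H]}\kappa(x,y,h)\sum_{z\in{}^0A^h_{x,y}}\overline{\mathrm{tr}(zxz^{-1},\tau)}\,\mathrm{tr}(z^{-1}yz,\sigma),\tag{b}$$
where $c(x,y)^{-1}=|\Lambda/(\Lambda\cap H^0)|\,|\bar Z(x)|\,|\bar Z(y)|$. The sum is finite by 1.4, and each term depends only on the double coset of $z$.

Let $\mathbf V^\chi$ be the vector space with basis $\tilde\Sigma^\chi$, and extend (b) sesquilinearly. Put
$$\bar{\mathbf V}^\chi_{\chi'}=\mathbf V^\chi/\{v\in\mathbf V^\chi;\ (v,\mathbf V^{\chi'})=0\}.$$
This space is spanned by the image $\mathfrak A^\chi_{\chi'}$ of $\tilde\Sigma^\chi$.

A commuting pair $(x,y)$ in $\Sigma$ is *adapted* if some maximal torus $\mathcal T$ of $H^0$ has the following property for both $s=x$ and $s=y$: the element $s$ normalizes $\mathcal T$, and $(\mathcal T\cap Z_H(s))^0$ is a maximal torus of $Z_H^0(s)$. This condition is symmetric, and is unaffected by simultaneous conjugation or by multiplying $x,y$ by elements of $\Lambda$. Let $n(x,y,h)$ be the number of $z\in{}^0A^h_{x,y}$ for which $(zxz^{-1},y)$ is adapted. The *standard* weight function equals $1/n(x,y,h)$ when $n(x,y,h)>0$, and $0$ otherwise.

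We add one definition. Write $\kappa_x$ for the function $(y,h)\mapsto\kappa(x,y,h)$. We call $\kappa$ *of finite type* if the set $\{\kappa_x;\ x\in\Sigma\}$ is finite.

**Theorem 2.2.** (a) *If $\kappa$ is of finite type, then for all $\chi,\chi'\in\hat\Lambda$ the set $\mathfrak A^\chi_{\chi'}$ is finite, and hence $\bar{\mathbf V}^\chi_{\chi'}$ is finite dimensional.*

(b) *The standard weight function is of finite type.*

We prove (a) in 2.4 and (b) in 2.5, using the relation defined next.

**2.3.** For $x\in\Sigma$ let $D_x$ be the group of elements of $H$ that act by a scalar on each eigenspace of $x$. It is a closed diagonalizable group which contains $x$ and depends only on $d(x)$. Let $T_x$ be the torus $D_x^0$. By 1.1, whatever commutes with $x$ commutes with $T_x$.

Write $x\approx x'$ if $d(x)=d(x')$ and $x'\in T_xx$. This is an equivalence relation on $\Sigma$, preserved by conjugation. The elements with the same eigenspaces as $x$ form at most $|D_x/T_x|$ equivalence classes. Hence 1.2 gives:

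(a) *There is a finite set $F\subset\Sigma$ such that every element of $\Sigma$ is conjugate to an element of $\Sigma_0=\{x\in\Sigma;\ x\approx e\text{ for some }e\in F\}$.*

Suppose that $x\approx x'$ and that $y\in\Sigma$ commutes with $x$. Then:

(b) $Z_H(x)=Z_H(x')$.

(c) *$x$ and $x'$ lie in the same component of $Z_H(y)$.*

(d) *$(x,y)$ is adapted if and only if $(x',y)$ is adapted.*

Indeed, (b) follows from 1.1, and (c) holds because $T_x$ is a connected subgroup of $Z_H(y)$. For (d), let $\mathcal T$ be a torus showing that $(x,y)$ is adapted. The torus $T_x$ is central in $Z_H^0(x)$, so it lies in every maximal torus of that group, and therefore in $\mathcal T$. Thus $x'\in\mathcal Tx$ normalizes $\mathcal T$. By (b), the other conditions on $\mathcal T$ are the same for $x'$ as for $x$. The converse follows by symmetry.

**2.4.** Let $r_{x,\sigma}:\tilde\Sigma\to\mathbf C$ be the row of the matrix 2.1(b) indexed by $(x,\sigma)$. Elements of $\tilde\Sigma^\chi$ with equal rows have the same image in $\bar{\mathbf V}^\chi_{\chi'}$. So for 2.2(a) it suffices to show that there are finitely many distinct rows.

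Conjugating $(x,\sigma)$ by $f\in H$ does not change its row: substitute $zf^{-1}$ for $z$ and use 2.1(a). By 2.3(a) we may therefore assume that $x\approx e$ with $e\in F$. By 2.3(b) we have $I_x=I_e$ and $c(x,y)=c(e,y)$, and we may take ${}^0A^h_{x,y}={}^0A^h_{e,y}$. Applying 2.3(c) to $zxz^{-1}\approx zez^{-1}$, we obtain
$$r_{x,\sigma}(y,\tau)=c(e,y)\sum_{h\in[H]}\kappa_x(y,h)\sum_{z\in{}^0A^h_{e,y}}\overline{\mathrm{tr}(zez^{-1},\tau)}\,\mathrm{tr}(z^{-1}yz,\sigma).\tag{a}$$
The row is thus determined by $e\in F$, $\sigma\in I_e$ and $\kappa_x$. There are finitely many choices for each, which proves 2.2(a).

**2.5.** Every weight function satisfies $\kappa_{fxf^{-1}}(y,h)=\kappa_x(y,hf)$. Since $[H]$ is finite, 2.3(a) gives:

(a) *If $\{\kappa_x;\ x\in\Sigma_0\}$ is finite, then $\kappa$ is of finite type. In particular, this is so if $\kappa_x=\kappa_{x'}$ whenever $x\approx x'$.*

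Now let $x\approx x'$. By 2.3(b) we may take ${}^0A^h_{x,y}={}^0A^h_{x',y}$. Applying 2.3(d) to $zxz^{-1}\approx zx'z^{-1}$, we get $n(x,y,h)=n(x',y,h)$. So (a) applies to the standard weight function, and the theorem is proved.

## 3. Weight functions

**3.1.** We give a counterexample to [L3, 1.8] for unrestricted $\kappa$. Take $\mathcal G=SL_2(\mathbf C)$ and $u=1$, so that $H=SL_2(\mathbf C)$ and $\Lambda=\{\pm1\}$. Let $\kappa(x,y,H)$ be $1$ if $\mathrm{tr}(x)^2=\mathrm{tr}(y)^2$, and $0$ otherwise. It satisfies 2.1(a).

For an integer $m\ge2$ let $x_m=\mathrm{diag}(m,m^{-1})$. The centralizer of $x_m$ is the diagonal torus $T$, and $A_{x_m,x_{m'}}$ is the normalizer of $T$, which consists of two double cosets. Hence
$$((x_m,1),(x_{m'},1))=2\delta_{m,m'}.$$
So $\bar{\mathbf V}^1_1$ has infinite dimension and $\mathfrak A^1_1$ is infinite.

**3.2.** Let $H\subset Z_{\mathcal G}(u)$ be as in 0.1. In [L3, 1.9], $g\sim g'$ means that the centralizers in $\mathcal G$ of the semisimple parts of $g$ and $g'$ have the same connected centre, and that it contains $g'g^{-1}$. The proof of [L3, 1.10(a)] compares two sums 2.1(b) term by term, without comparing the weights. It therefore tacitly assumes that

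(a) *$\kappa_x=\kappa_{x'}$ for all $x,x'\in\Sigma$ with $xu\sim x'u$.*

Every such $\kappa$ is of finite type. To see this, choose for $W$ a faithful representation of $\mathcal G$. If $x\approx x'$, then $Z_{\mathcal G}(x)=Z_{\mathcal G}(x')$ by 1.1, and $x'x^{-1}$ lies in the connected central subgroup $T_x$ of this group. Hence $xu\sim x'u$, and 2.5(a) applies.

**Proposition 3.3.** *Let $H,\Lambda,\kappa$ be as in 2.1. The sets $\mathfrak A^\chi_{\chi'}$ are all finite if and only if the matrix 2.1(b) can be defined by a weight function of finite type.*

One implication is 2.2(a). For the other, suppose that all $\mathfrak A^\chi_{\chi'}$ are finite. The row of an element of $\tilde\Sigma^\chi$ is determined by its images in the sets $\mathfrak A^\chi_{\chi'}$ ($\chi'\in\hat\Lambda$), so there are finitely many distinct rows.

For $x,y\in\Sigma$ let $\mathcal N_{x,y}$ be the space of functions $k:[H]\to\mathbf C$ such that
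$$\sum_{h\in[H]}k(h)\sum_{z\in{}^0A^h_{x,y}}\beta(zxz^{-1})\,\alpha(z^{-1}yz)=0$$
for all class functions $\alpha$ on $Z_H(x)/Z_H^0(x)$ and $\beta$ on $Z_H(y)/Z_H^0(y)$. Irreducible characters span the class functions. Hence, for given $x,y$, knowing all the entries $((x,\sigma),(y,\tau))$ is equivalent to knowing the coset $\kappa(x,y,\cdot)+\mathcal N_{x,y}$. Let $\kappa'(x,y,\cdot)$ be the unique element of this coset orthogonal to $\mathcal N_{x,y}$ for the usual hermitian form on $\mathbf C^{[H]}$.

The permutation $h\mapsto f'hf^{-1}$ carries $\mathcal N_{x,y}$ to $\mathcal N_{fxf^{-1},f'yf'^{-1}}$, and $h\mapsto h^{-1}$ carries it to $\mathcal N_{y,x}$. Translating $\beta$ and $\alpha$ by $\zeta,\zeta'\in\Lambda$ shows that $\mathcal N_{\zeta x,\zeta'y}=\mathcal N_{x,y}$. Since permutations preserve the hermitian form, $\kappa'$ satisfies 2.1(a). By construction it defines the same matrix as $\kappa$.

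Finally, let $x\approx e\in F$. Then $\mathcal N_{x,y}=\mathcal N_{e,y}$ by 2.3(b),(c). So 2.4(a) shows that $\kappa'_x$ is determined by $e$ and the family of rows $(r_{x,\sigma})_{\sigma\in I_e}$. There are finitely many such data, and $\kappa'$ is of finite type by 2.5(a).
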